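\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ka}{\varkappa}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Thinned Tracy-Widom distributions. Left-tail asymptotics for all thinning parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the left tails of the GOE, GUE and GSE Tracy-Widom distributions when each eigenvalue is retained with probability $\gamma$. The formulae include all constant factors and have relative error $O(|s|^{-3/2})$, uniformly in $\gamma\in[0,1]$. Between the Weibull and the Tracy-Widom regimes they involve Jacobi theta functions. The proof expresses the eigenvalues of the Airy kernel through a Stokes multiplier of a quartic oscillator, and it also gives uniform asymptotics for these eigenvalues.
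\end{abstract}
\maketitle

\section{Introduction}

After centering and scaling, the largest eigenvalue of a GOE, GUE or GSE matrix ($\beta=1,2,4$) has the limit law $F_\beta(s)$ of Tracy and Widom \cite{TW1,TW2}. Suppose that each eigenvalue is observed only with probability $\gamma\in[0,1]$, independently of the others. The largest observed eigenvalue then has a limit law $F_\beta(s,\gamma)$, and $F_\beta(s,1)=F_\beta(s)$. Let $u$ be the solution of $u''=xu+2u^3$ with $u\sim\sqrt\gamma\Ai(x)$ as $x\to+\infty$, and let $\mu(s,\gamma)=\int_s^\infty u$. By \cite[Proposition 1.1]{BB}, with $\bar\gamma=2\gamma-\gamma^2$,
\begin{equation}\label{def}
\begin{gathered}
F_2(s,\gamma)=\exp\Big(-\int_s^\infty(x-s)u(x)^2\,dx\Big),\qquad F_4(s,\gamma)^2=F_2(s,\gamma)\cosh^2\tfrac12\mu(s,\gamma),\\
F_1(s,\gamma)^2=F_2(s,\bar\gamma)\,\frac{1-\gamma+\cosh\mu(s,\bar\gamma)-\sqrt{\bar\gamma}\sinh\mu(s,\bar\gamma)}{2-\gamma}.
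\end{gathered}
\end{equation}
We study the limit $s\to-\infty$ and write
\[
t=(-s)^{3/2},\qquad v=-\ln(1-\gamma),\qquad \nu=\frac v{2\pi},\qquad \ka=\frac vt,\qquad \ka_*=\frac23\sqrt2 .
\]

The two ends of the range of $\gamma$ are understood. For $\gamma=1$ one has \cite{DIK,BBD}
\begin{equation}\label{tails}
F_2(s)=\tau_2t^{-\frac1{12}}e^{-\frac{t^2}{12}}\big(1+O(t^{-1})\big),\qquad
F_{1,4}(s)=\tau_{1,4}t^{-\frac1{24}}e^{-\frac{t^2}{24}\mp\frac{t}{3\sqrt2}}\big(1+O(t^{-1})\big),
\end{equation}
where $\tau_2=2^{1/24}e^{\zeta'(-1)}$, $\tau_1=2^{-11/48}e^{\zeta'(-1)/2}$ and $\tau_4=2^{-35/48}e^{\zeta'(-1)/2}$. Bothner \cite{B2} extended the GUE formula to $v\ge\ka_*t-O(\ln t)$. At the other end, Bothner and Buckingham \cite{BB} proved that
\begin{equation}\label{BB}
\ln F_2(s,\gamma)=-\frac{2vt}{3\pi}+\nu^2\ln(8t)+\ln\big(G(1+i\nu)G(1-i\nu)\big)+r_2(s,v),
\end{equation}
with $r_2=O(v^3t^{-1}+vt^{-2/3})$ for $v<t^{1/3-\epsilon}$. Here $G$ is the Barnes function. They obtained the GOE and GSE analogues for fixed $\gamma<1$.

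Oscillations in the region between these ends were seen numerically in \cite{BCP}, and an analysis by elliptic functions was announced in \cite{BB}. To our knowledge no expansion of $\ln F_\beta(s,\gamma)$ up to $o(1)$ has appeared there. The closest results are the following. Bothner \cite{B1} found elliptic asymptotics of $u$ for $\ka\le\ka_*-\delta$. From them, Corwin and Ghosal \cite{CG} derived the bound $\ln F_2\le-\frac{2vt}{3\pi}(1+o(1))$ for $v=|s|^{3/2-\delta}$ and small $\delta>0$. Kim \cite{K} proved the GOE version of this bound, conditionally on a conjecture about $u$ near $\ka=\ka_*$. Large deviations of the Airy process on the scale $t^2$ are treated in \cite{Zh}. The corresponding transition for the sine kernel was studied in \cite{Dy,BDIK}. In this paper we describe the whole transition for all three ensembles.

\subsection{Statement of results and discussion}
Put
\[
f(m)={}_2F_1(\tfrac14,\tfrac34;1;m),\qquad b(m)=\frac\pi4\int_0^mf(x)\,dx,\qquad a(m)=\frac{b(1-m)}{\sqrt2\,\pi},\qquad \Lambda(m)=\frac1{24}\ln\big(m^2(1-m)\big).
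\]
On $[0,1]$, the function $b$ increases from $0$ to $\ka_*$, and $a$ decreases from $\frac2{3\pi}$ to $0$. For $0<\ka<\ka_*$, define $m\in(0,1)$ by $b(m)=\ka$ and set
\[
n=t\,a(m),\qquad \tilde n=n+\frac1\pi\Big(\Im\ln\Gamma(1+i\nu)-\nu\ln\nu+\nu-\frac\pi4\Big),\qquad q=\exp\Big(-\sqrt2\,\pi\frac{f(1-m)}{f(m)}\Big),
\]
\begin{equation}\label{Z}
\ln Z=-\frac{mt^2}{12}-\frac{nv}2-\Lambda(m)-\frac1{12}\ln(t^2q)+\mathcal B(\nu),
\end{equation}
where
\[
\mathcal B(\nu)=\ln\big(G(1+i\nu)G(1-i\nu)\big)+\big(\nu^2+\tfrac16\big)\ln\nu-\tfrac32\nu^2 .
\]
As $\nu\to\infty$ we have $\mathcal B(\nu)=2\zeta'(-1)+O(\nu^{-2})$ and $\tilde n-n=O(\nu^{-1})$. Finally, let
\[
\theta(x;q)=\sum_{j\in\mathbb Z}q^{j^2}e^{2\pi ijx},\qquad (q)_\infty=\prod_{j\ge1}(1-q^j).
\]
All estimates below hold for $t\ge t_0$. In the statements of this subsection, $t_0$ and the implied constants are absolute, except that they may depend on $\delta$ where $\delta$ occurs.

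\begin{theo}\label{GUE}
For all $0<\ka<\ka_*$ such that $n\ge1$,
\[
\ln F_2(s,\gamma)=\ln Z+\ln\frac{\theta(\tilde n;q)}{(q^2)_\infty}+O\Big(\frac\ka n\Big).
\]
\end{theo}

\begin{theo}\label{GOSE}
In the same range,
\[
\ln F_4(s,\gamma)=\frac12\ln Z+\ln\bigg(\frac1{2(q)_\infty}\sum_\pm\Big(\frac{1+\sqrt\gamma}{1-\sqrt\gamma}\Big)^{\pm\frac14}\theta\Big(\frac{\tilde n}2\mp\frac14;\sqrt q\Big)\bigg)+O\Big(\frac{\sqrt\ka}n\Big).
\]
If $Z,n,\tilde n,q$ are instead evaluated at $2v$, then for $0<2\ka<\ka_*$ and $n\ge1$,
\[
\ln F_1(s,\gamma)=\frac12\ln Z+\frac12\ln\frac2{1+e^v}+\ln\frac{\theta(\tilde n+\frac12;q^2)}{(q)_\infty}+O\Big(\frac{\sqrt\ka}n\Big).
\]
\end{theo}

These errors are $O(1/t)$ as long as $\ka$ (or $2\ka$ for the GOE) is at most $\ka_*-\delta$. The next theorem keeps this accuracy in the rest of the range. For $0<x<\frac{2t}{3\pi}$, define $m_x$ by $t\,a(m_x)=x$, and let $\Omega=\omega_0+\omega_1+\mathcal S$ with
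\[
\omega_0(x)=t\,b(m_x),\qquad \omega_1(x)=-\frac{\Lambda'(m_x)}{t\,a'(m_x)},\qquad
\mathcal S(x)=\ln\frac{\Gamma(x+\frac12)}{\sqrt{2\pi}}-x\ln x+x+\frac1{24x}.
\]
Given $\delta\in(0,\ka_*)$, define $x_\delta$ by $\omega_0(x_\delta)=\delta t/2$. Let $\cP_+(v)$, respectively $\cP_-(v)$, be the product of the factors $1+e^{\Omega(k+1/2)-v}$ over the odd, respectively even, integers $0\le k\le x_\delta-\frac12$.

\begin{theo}\label{prod}
For $\delta t\le v\le\infty$,
\begin{align*}
F_2(s,\gamma)&=F_2(s)\,\cP_+(v)\cP_-(v)\big(1+O(t^{-1})\big),\qquad F_4(s,\gamma)=F_4(s)\,\cP_+(v)\big(1+O(t^{-1})\big),\\
F_1(s,\gamma)&=\big(F_1(s)\cP_-(2v)+e^{-v}F_4(s)\cP_+(2v)\big)\big(1+O(t^{-1})\big).
\end{align*}
\end{theo}

Together with \eqref{tails}, the three theorems give $F_\beta(s,\gamma)$ with relative error $O(1/t)$ for every $\gamma\in[0,1]$. In particular the bounds of \cite{CG,K} quoted above hold unconditionally and are asymptotic equalities. The products come from the following result.

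\begin{theo}\label{eig}
Let $\lambda_0>\lambda_1>\dots$ be the eigenvalues of the Airy kernel on $L^2(s,\infty)$. For $0\le k\le(\frac2{3\pi}-\delta)t$,
\[
w_k:=\ln\frac{\lambda_k}{1-\lambda_k}=\Omega\big(k+\tfrac12\big)+O(t^{-2}).
\]
\end{theo}

For fixed $k$ this gives $e^{w_k}\sim k!\,\pi^{-1/2}2^{-7k/2-9/4}t^{-k-1/2}e^{\ka_*t}$, as in \cite{TW1,B2}. We can also locate the point where \eqref{BB} breaks down.

\begin{cor}\label{sharp}
There is $\ka_0>0$ such that, for $0<v\le\ka_0t$,
\[
r_2(s,v)=\frac{\nu-34\nu^3}{24t}+\frac\nu{4t}\cos2\pi\tilde n+O\Big(\frac{v+v^4}{t^2}\Big).
\]
Hence, for $v=o(t)$, we have $r_2\to0$ if and only if $v=o(t^{1/3})$.
\end{cor}

\begin{rem}
Several ingredients are known. The commuting differential operator used below is due to Tracy and Widom \cite{TW1}, and its Fourier transform is an instance of the equivalence in \cite{BG}. Relations between Stokes multipliers go back to Sibuya \cite{Sib} and Voros \cite{Vo}. Quartic oscillators occur at the poles of Painlev\'e-II transcendents \cite{IN,BCG}; see \cite{Ga} for another link between them and Airy-type integral operators. Formula \eqref{N0} is a soft-edge analogue of Slepian's formula for prolate eigenvalues \cite{Sl}. The coefficient $34$ also appears in the formal tau function expansions of \cite{BLMST}.
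\end{rem}

\subsection{Determinantal formulae for $F_\beta(s,\gamma)$}
Let $A$ be the self-adjoint operator on $L^2(0,\infty)$ with kernel $\Ai(x+y+s)$. Its square is unitarily equivalent to the Airy kernel operator on $L^2(s,\infty)$. The identity
\[
\Ai(x+y+s)=-\int_0^\infty\frac{\mathbf 1_{z>x}}{(1+z)^2}\cdot(1+z)^2\Ai'(z+y+s)\,dz
\]
factors $A$ into two Hilbert-Schmidt operators and gives the trace norm bound
\begin{equation}\label{trace}
\|A\|_1=O(t^3).
\end{equation}
Put $\F_\pm(s,\gamma)=\det(1\pm\sqrt\gamma A)$. It is known \cite{TW1,FS,Fo} that $\F_+\F_-=F_2(s,\gamma)$ and $\F_+/\F_-=e^{\mu(s,\gamma)}$. Therefore \eqref{def} is equivalent to
\begin{equation}\label{dets}
F_2=\F_+\F_-,\qquad F_4=\frac{\F_++\F_-}2,\qquad F_1(s,\gamma)=\frac{1+\alpha}2\F_-(s,\bar\gamma)+\frac{1-\alpha}2\F_+(s,\bar\gamma),
\end{equation}
where $\alpha=\sqrt{\gamma/(2-\gamma)}$. Note that replacing $\gamma$ by $\bar\gamma$ doubles $v$.

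\subsection{Overview and outline}
We compute the spectrum of $A$ and then sum over it. Section \ref{s2} describes the spectrum exactly by means of a quartic oscillator and carries out the WKB analysis. Turning points coalesce at two values of the energy, and there we use the maximum principle instead of local parametrices. For $\ka\le\ka_0$, the sums over the spectrum are converted into residues in Section \ref{s3} and evaluated in Section \ref{s4}. Section \ref{s5} treats larger $\ka$, and Section \ref{s6} deduces the GOE and GSE results. The letter $c$ denotes positive constants which may change from line to line.

\section{The quartic oscillator and its WKB analysis}\label{s2}

\subsection{The basic equation}
Consider
\begin{equation}\label{ode}
y''=\frac{t^2}4Q(z)\,y,\qquad Q(z)=E-(z^2-1)^2,\qquad\text{and let}\quad\varphi(z)=\frac t2\Big(\frac{z^3}3-z\Big).
\end{equation}
By \cite[Theorem 6.1]{Sib}, for each $j\in\mathbb Z/6\mathbb Z$ there is a unique solution $y_j$, entire in $(z,E)$, such that
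\begin{equation}\label{yj}
y_j(z)=z^{-1}e^{(-1)^ji\varphi(z)}(1+o(1))
\end{equation}
as $z\to\infty$ in closed subsectors of $|\arg z-(2j+1)\pi/6|<\pi/2$. This relation may be differentiated. The solution $y_j$ spans the solutions that decay in the sector $S_j=\{j\pi/3<\arg z<(j+1)\pi/3\}$.

From \eqref{yj}, the Wronskians $W(y_j,y_{j+1})$ equal $(-1)^{j+1}it$. Hence $y_{j+1}-y_{j-1}=C_jy_j$ with entire functions $C_j(E)$. Put
\[
C=C_0,\qquad D=\frac it\,W(y_1,y_4),\qquad C^*(E)=\overline{C(\bar E)}.
\]
Uniqueness gives $y_{j+3}(z)=-y_j(-z)$ and $\overline{y_j(\bar z;\bar E)}=y_{5-j}(z;E)$. So $C_{j+3}=C_j$ and $C_2=-C^*$. Expressing $y_4$ through $y_0,y_1$ in both directions around infinity, we find
\[
y_4=(1-CC^*)y_0+\big(C+C_1(1-CC^*)\big)y_1=(1-CC^*)y_0+C^*y_1 .
\]
Consequently
\begin{equation}\label{rel}
CC^*=1+D,\qquad C-C^*=C_1D .
\end{equation}

\begin{prop}\label{exact}
The function $D$ is positive and strictly decreasing on $(-\infty,1]$. The zeros of $C_1$ form a real sequence $1>E_0>E_1>\dots$. The eigenvalues of $A$ are simple and are given by
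\[
\sigma_k=\frac1{C(E_k)}=(-1)^k\sqrt{\lambda_k},\qquad\text{and}\qquad w_k=-\ln D(E_k).
\]
\end{prop}

\begin{proof}
For $E\le1$, the function $Y(x)=iy_1(ix)$ solves $Y''=\frac{t^2}4((x^2+1)^2-E)Y$, and $Y\sim x^{-1}e^{-t(x^3/6+x/2)}$ as $x\to+\infty$. Thus $Y>0>Y'$ on $[0,\infty)$, and $D=-\frac2tY(0)Y'(0)>0$. Let $\tilde Y$ correspond to $\tilde E<E$. Then $\tilde Y'Y-\tilde YY'$ increases to $0$ at $+\infty$, so $\tilde Y/Y$ decreases to $1$. It follows that $\tilde Y>Y$ and $-\tilde Y'>-Y'$, whence $D(\tilde E)>D(E)$.

We use the transform $\hat\psi(\xi)=\int e^{-ix\xi}\psi(x)\,dx$ with $\xi=|s|^{1/2}z$, so that $2\varphi=\xi^3/3+s\xi$. Suppose that $C_1(E)=0$. Then $y_3=y_5$ and $y_2=y_0$. By \eqref{yj}, $e^{i\varphi}y_5=O(1/z)$ in the closed lower half-plane. By the Paley-Wiener theorem, $e^{i\varphi}y_5=\hat\psi$ for some nonzero $\psi\in L^2(0,\infty)$.

Likewise $e^{i\varphi}y_1=O(1/z)$ in the closed upper half-plane. Near the real axis this follows from $y_1=y_5+Cy_0=y_3-C_2y_2$, because $|e^{i\varphi}|\le1$ there for large $z$. So $e^{i\varphi}y_1$ is the transform of a function supported in $(-\infty,0]$.

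On $L^2(\mathbb R)$, the kernel $\Ai(x+y+s)$ maps $\hat\psi(\xi)$ to $e^{2i\varphi}\hat\psi(-\xi)$. Since $y_5(-z)=-y_0(z)$,
\[
C\,e^{2i\varphi}\hat\psi(-\xi)=-Ce^{i\varphi}y_0=\hat\psi-e^{i\varphi}y_1 .
\]
Restriction to $x>0$ gives $C(E)A\psi=\psi$.

Now let $L=-\frac d{dx}x\frac d{dx}+x(x+s)$ act on functions that are bounded at $0$. In the variable $2\sqrt x$, this is the radial part of a planar Schr\"odinger operator with a confining polynomial potential. It therefore has an orthonormal basis of eigenfunctions $\psi_k$. They are smooth up to $0$, satisfy $\psi_k(0)\ne0$, change sign exactly $k$ times, and decay faster than any exponential. Write the eigenvalues as $-s^2E_k/4$. Since $x(x+s)\ge-s^2/4$, we have $E_k<1$. The entire function $\hat\psi_k$ satisfies
\[
-\hat\psi_k''+i(\xi^2+s)\hat\psi_k'+i\xi\hat\psi_k=-\tfrac14s^2E_k\hat\psi_k ,
\]
which says that $e^{-i\varphi}\hat\psi_k$ solves \eqref{ode} with $E=E_k$. This solution decays in $S_3$ and in $S_5$, because $\hat\psi_k$ is bounded in the lower half-plane. Hence $C_1(E_k)=C_4(E_k)=0$ and $A\psi_k=\psi_k/C(E_k)$.

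By \eqref{rel}, $C(E_k)$ is real and $\sigma_k^2=1/(1+D(E_k))$. These numbers decrease strictly, so the spectrum of $A$ is simple. Any zero $E$ of $C_1$ therefore produces a multiple of some $\psi_k$, and then $E=E_k$. Finally, $\sigma_k\psi_k(x)=(A\psi_k)(x)\sim\psi_k(0)x^{-1/2}\Ai(x+s)$ as $x\to+\infty$. So $\sigma_k$ has sign $(-1)^k$.
\end{proof}

\subsection{Preliminary steps}
The hypergeometric equation reads $(m(1-m)f')'=\frac3{16}f$. It shows that both $a$ and $b$ solve $m(1-m)\Pi''=\frac3{16}\Pi$. Evaluating their Wronskian at $0$, we get
\begin{equation}\label{wr}
ab'-a'b=\frac16,\qquad\text{and hence}\qquad\int_0^mab'=\frac m{12}+\frac{a(m)b(m)}2 .
\end{equation}
By \cite[15.8.10]{NIST}, the function $\sqrt2\pi f(1-m)-f(m)\ln\frac{64}m=-\frac58m+\dots$ is analytic at $0$. Therefore
\begin{equation}\label{logs}
a-\frac{b\ln m}{2\pi^2}\ \text{ is analytic at }0,\qquad b-a\ln(1-m)\ \text{ is analytic at }1,
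\end{equation}
\begin{equation}\label{qexp}
q=e^{2\pi^2a'/b'}=\frac m{64}\Big(1+\frac58m+O(m^2)\Big),\qquad b=\frac{\pi m}4\Big(1+\frac3{32}m+O(m^2)\Big).
\end{equation}
For a function $\Pi(E)$, put
\[
\cL\Pi=t\,\Pi-t^{-1}\Big(\Pi'+\big(4E-\tfrac83\big)\Pi''\Big).
\]
The differential equation and \eqref{wr} give $(4m-\frac83)(a'b''-b'a'')=\Lambda'(m)$. So if $E=m+O(t^{-2})$, Taylor's formula yields
\begin{equation}\label{swap}
b'(m)\big(\cL a(E)-ta(m)\big)-a'(m)\big(\cL b(E)-tb(m)\big)=t^{-1}\Lambda'(m)+O(t^{-3}),
\end{equation}
locally uniformly where $a$ and $b$ are analytic.

\subsection{Outer asymptotics}
Let
\[
\mathcal G=\big\{E:\ \Re E-\Im E<3\big(\tfrac12(\Re E)^2\big)^{1/3}\big\}.
\]
This domain is simply connected. It does not contain $0$, but it contains every other $E$ with $\Im E\ge0$ and $\Re E<13$. We continue $a$ analytically from $(0,1)$ to $\mathcal G$.

\begin{prop}\label{wkb}
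Uniformly on compact subsets of $\mathbb C\setminus[1,\infty)$ and of $\mathcal G$, respectively,
\[
D=\exp\big(-\cL b+O(t^{-3})\big),\qquad iC=\exp\big(i\pi\cL a+O(t^{-3})\big).
\]
\end{prop}

\begin{proof}
We use two paths, both parametrized by $r\in\mathbb R$ and both starting in $S_1$. The path $z=-ir$ ends in $S_4$, where $y_1\sim-Dz^{-1}e^{-i\varphi}$. On it, $Q\,z'(r)^2=(r^2+1)^2-E$ avoids $(-\infty,0]$ when $E\notin[1,\infty)$.

The path $z=(1+re^{-i\pi/4})^{1/2}$ runs from the direction $3\pi/8$ to the direction $-\pi/8$. It ends in $S_5$, where $y_1\sim Cz^{-1}e^{i\varphi}$. On it,
\[
Q=E+ir^2,\qquad 4Q\,z'(r)^2=\frac{r^2-iE}{1+re^{-i\pi/4}} .
\]
If the last quotient equals $-p\le0$, then $r^2+p=\Re E-\Im E$ and $pr=-\sqrt2\Re E$. Since $r^2+p\ge3(r^2p^2/4)^{1/3}$, this is impossible for $E\in\mathcal G$.

In both cases the limiting arguments of $Qz'^2$ as $r\to\pm\infty$ differ from $\pi$. So there is a branch of $\sqrt Q$ with $\Re(\sqrt Q\,z')\ge c|\sqrt Q\,z'|$ along the path, locally uniformly in $E$. Put
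\[
P=\frac t2\sqrt Q+\frac2t\Big(\frac{Q''}{8Q^{3/2}}-\frac{5Q'^2}{32Q^{5/2}}\Big).
\]
For large $t$ we still have $\Re(Pz')>0$, and
\[
\mathcal E:=\frac{t^2}4Q-P^2-P^{1/2}(P^{-1/2})''=O\big(t^{-2}(1+|z|)^{-8}\big).
\]
The Liouville-Green theorem \cite[Chapter 6, Theorem 11.1]{Ol} provides a solution $P^{-1/2}e^{\int P}(1+e_1)$. Here $e_1\to0$ at the start of the path, and $|e_1|\le\exp(\int|\mathcal E/P|\,|dz|)-1=O(t^{-3})$ along it. This solution decays in $S_1$, so it is a multiple of $y_1$.

We compare its values at $z_\pm=z(\pm r)$ and let $r\to\infty$. The factor $Q^{-1/4}$ takes the same value at the two points. The ratio $z_-/z_+$ tends to $-1$ on the first path and to $i$ on the second. Hence, up to factors $1+O(t^{-3})$,
\[
D=\lim\exp\Big(\int_{z_-}^{z_+}P+i\varphi(z_+)-i\varphi(z_-)\Big),\qquad iC=\lim\exp\Big(\int_{z_-}^{z_+}P-i\varphi(z_+)-i\varphi(z_-)\Big).
\]
After an integration by parts, each exponent has the form
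\[
t\,\Pi(E)+\frac1{24t}\int Q''Q^{-3/2}dz,\qquad\text{where}\quad 4\Pi'=I:=\int Q^{-1/2}dz .
\]
On the first path $\Pi(0)=0$. On the second, $\Pi(i0+)=-2i\varphi(1)/t=2i/3$.

Let $J_l=\int(z^2-1)^lQ^{-3/2}dz$, so that $J_0=-2I'$. Integrating the derivatives of $zQ^{-1/2}$ and of $z(z^2-1)Q^{-3/2}$ along either path gives
\[
J_1=\tfrac12I+2EI',\qquad 3J_1+4J_0+4E(J_0'+J_1')=0 .
\]
Since $Q''=-12(z^2-1)-8$, the first identity shows that the exponent equals $\cL\Pi$. Together, the two identities give $(E(1-E)I')'=\frac3{16}I$.

On the first path, $I$ is analytic at $0$ and $I(0)=-\pi$. So $I=-\pi f$ and $\Pi=-b$. On the second path, $I$ is analytic at $1$, so it is a multiple of $f(1-E)$. Moreover,
\[
I(i\epsilon)=-\frac i2\int\frac{dr}{z(r)\sqrt{\epsilon+r^2}}=\frac i2\ln\epsilon+O(1)\qquad(\epsilon\downarrow0).
\]
Hence $I=4\pi ia'$. Since $i\pi a(0)=2i/3$, we get $\Pi=i\pi a$.
\end{proof}

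In a fixed complex neighborhood of any compact subinterval of $(0,2)$, we can now define
\begin{equation}\label{N}
N=\frac1{2\pi i}\ln\Big(-\frac C{C^*}\Big)=\cL a+O(t^{-3}).
\end{equation}
For real $E$ this means that $iC=|C|e^{i\pi N}$. We use this relation to extend $N$ continuously to $(-\infty,1]$. By \eqref{rel}, the $E_k$ are the points of $(-\infty,1)$ at which $N\in\frac12+\mathbb Z$.

\subsection{Local analysis at $E=0$}
Put $w=-\ln D$. Since $w/t=b+O(t^{-2})$, we may use $w$ as a conformal coordinate near $E=0$. By \eqref{logs}, the functions
\[
R_0(\ka)=a(m)-\frac\ka{2\pi^2}\Big(\ln\frac\ka{2\pi}-1\Big),\qquad R_1(\ka)=\frac{\Lambda'(m)}{b'(m)}-\frac1{12\ka},\qquad\text{where } b(m)=\ka,
\]
are analytic at $\ka=0$ and real for real $\ka$. Define
\[
R(w)=tR_0\Big(\frac wt\Big)-\frac{w\ln t}{2\pi^2}+\frac1tR_1\Big(\frac wt\Big),\qquad M(w)=\frac{\sqrt{2\pi}\,e^{-w/4}}{\Gamma(\frac12-\frac{iw}{2\pi})}.
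\]

\begin{prop}\label{loc0}
There is $\rho>0$ such that $iC=M(w)e^{i\pi R(w)+\varepsilon(w)}$ for $|w|\le\rho t$. Here $\varepsilon=O(t^{-3})$ is analytic, and it is purely imaginary for real $w$.
\end{prop}

\begin{proof}
Let $H=iCe^{-i\pi R}/M$. Since $MM^*=1+e^{-w}=CC^*$, we have $HH^*=1$. In the closed upper half-disk, $M$ has no zeros, so $H$ is analytic there. Its zeros there are zeros of $1+e^{-w}$, so they satisfy $\Im w\ge\pi$. In the lower half-disk, $H$ has poles at the conjugate points and no zeros.

On the upper half of the circle $|w|=\rho t$, Proposition \ref{wkb} and \eqref{swap} give
\[
iC=\exp\Big(i\pi\Big(ta(m)+\frac{\Lambda'(m)}{tb'(m)}\Big)+O(t^{-3})\Big),\qquad b(m)=w/t .
\]
On the same arc, Stirling's formula gives $M=\exp\big(i(y\ln y-y+\frac1{24y})+O(t^{-3})\big)$ with $y=w/2\pi$. So $H=1+O(t^{-3})$ on this arc and, by reflection, on the whole circle. Therefore
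\[
2i\sum_{H(w)=0}\Im w=\frac1{2\pi i}\oint w\frac{H'}H\,dw=-\frac1{2\pi i}\oint\ln H\,dw=O(t^{-2}).
\]
Each zero would contribute at least $\pi$ to the sum, so there are no zeros and no poles. The maximum principle, applied to $H-1$, completes the proof.
\end{proof}

For real $|w|\le\rho t$, we conclude that
\begin{equation}\label{N0}
N=R(w)+\frac1\pi\Im\ln\Gamma\Big(\frac12+\frac{iw}{2\pi}\Big)+O(t^{-3}).
\end{equation}
The branch is the correct one, as we see by comparing with \eqref{N} at $w=\rho t$. From now on $\ka_0\in(0,\rho/10)$ is a small constant. In bounds of the form $c\ka_0$, the constant $c$ does not depend on it.

For $|w|\le3\ka_0t$, we have $dN/dw=\frac1{2\pi^2}\ln\frac{1+|w|}t+O(1)<0$. For $w\ge\ka_0t$ and $E\le1$, \eqref{N} gives $dN/dE<0$. Also $N=O(1/t)$ at $E=1$. Hence
\begin{equation}\label{count}
N(E_k)=k+\tfrac12\quad\text{if }w_k\ge-3\ka_0t,\qquad \cN(w):=\#\{k:w_k>w\}=\lfloor N+\tfrac12\rfloor\quad\text{for a.e. }|w|\le3\ka_0t .
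\end{equation}

\subsection{Local analysis at $E=1$}
By \eqref{logs}, there are functions $T_0,T_1$, independent of $t$ and analytic near $[0,\frac2{3\pi})$, such that
\begin{equation}\label{om}
\omega_0(x)=x\ln\frac xt-x+tT_0\Big(\frac xt\Big),\qquad\omega_1(x)=-\frac1{24x}+\frac1tT_1\Big(\frac xt\Big).
\end{equation}
In particular, $\Omega_r(x)=\Omega(x)-\ln\Gamma(x+\frac12)$ is analytic and $O(t\ln t)$ in a disk $|x|\le ct$.

\begin{proof}[Proof of Theorem \ref{eig}]
By \eqref{count}, it suffices to prove that $w=\Omega(N)+O(t^{-2})$ for $\frac12\le N\le(\frac2{3\pi}-\frac\delta2)t$. For $N\ge\rho_1t$, with any fixed $\rho_1>0$, this follows from Proposition \ref{wkb}, \eqref{N}, \eqref{swap} and $\mathcal S(x)=O(x^{-3})$.

Choose $\rho_1$ so small that $N$ is a conformal coordinate near $E=1$ which covers the disk $|N|\le6\rho_1t$. In this disk, Proposition \ref{wkb} and \eqref{rel} give
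\[
D=CC^*-1=O(t^{-3}),\qquad iC_1D=2\sqrt{1+D}\,\cos\pi N .
\]
The zeros of $\cos\pi N$ are simple and real. Those with $N>0$ lie in $E<1$, where $D\neq0$. Those with $N<0$ lie in $E>1$, where $C_1\ne0$ by Proposition \ref{exact}. So the zeros of $D$ are simple and are exactly the poles of $\Gamma(N+\frac12)$. Thus
\[
\eta(N)=\ln\big(D\,\Gamma(N+\tfrac12)\big)+\Omega_r(N)
\]
is analytic in the disk and equals $\Omega(N)-w$ for $N>0$.

Fix $\epsilon>0$. Proposition \ref{wkb}, \eqref{swap} and Stirling's formula show that $\eta=O(t^{-3})$ for $\rho_1t\le|N|\le2\rho_1t$ and $|\arg N|\le\pi-\epsilon$. On a circle of integer radius between $5\rho_1t$ and $6\rho_1t$, we have $\Re\eta\le ct\ln t$. The Borel-Carath\'eodory inequality, centered at $N=\rho_1t$, then gives $\eta=O(t^2)$ for $|N|\le2\rho_1t$.

Choose $\epsilon$ so that the excluded arc of the circle $|N|=2\rho_1t$ has harmonic measure at most $\frac15$ at every point of $|N|\le\rho_1t$. At these points, the two-constants theorem gives
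\[
\eta=O\big((t^{-3})^{4/5}(t^2)^{1/5}\big)=O(t^{-2}).\qedhere
\]
\end{proof}

\section{Residue identities}\label{s3}
Let $\lambda(w)=1/(1+e^{-w})$, so that $\lambda_k=\lambda(w_k)$. Put
\[
h(w)=\ln\big(1-\gamma\lambda(w)\big),\qquad g(w)=2\operatorname{artanh}\sqrt{\gamma\lambda(w)},\qquad\mu_\infty=\operatorname{artanh}\sqrt\gamma .
\]
Then
\[
h'(w)=\lambda(w-v)-\lambda(w)=-\frac{\gamma\lambda(w)}{1+e^{w-v}},\qquad g'(w)=\frac{\sqrt{\gamma\lambda(w)}}{1+e^{w-v}} .
\]
Proposition \ref{exact} gives
\begin{equation}\label{sums}
\ln F_2=\sum_kh(w_k)=\int_{\mathbb R}h'\cN\,dw,\qquad\mu=\sum_k(-1)^kg(w_k)=\int_{\mathbb R}g'\,\mathbf 1_{\{\cN\text{ odd}\}}\,dw .
\end{equation}

In this section and the next, $0<\ka\le\ka_0$. Choose an integer $J$ with $X=2\pi J\in[2\ka_0t,3\ka_0t]$. Let $\mathcal R$ be the rectangle $|\Re w|\le X$, $0\le\Im w\le X$. By Proposition \ref{loc0}, the functions
\[
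U=\frac1{iC},\qquad V=(1+e^{-w})U^2
\]
are analytic on $\mathcal R$. For real $w$, we have $U=\sqrt\lambda\,e^{-i\pi N}$ and $V=e^{-2\pi iN}$.

\begin{lem}\label{Vb}
If $\ka_0$ is small enough, then $|V(w)|\le e^{-\Im w}$ on $\mathcal R$.
\end{lem}

\begin{proof}
With $y=w/2\pi$ and $K=\lceil2\ka_0t\rceil$,
\[
V=e^{-2\pi iR-2\varepsilon}\,\frac{\Gamma(K+\frac12-iy)}{\Gamma(K+\frac12+iy)}\prod_{j=0}^{K-1}\frac{j+\frac12+iy}{j+\frac12-iy}.
\]
The product has modulus at most $1$. The other two factors have modulus $1$ for real $w$, and we integrate their logarithmic derivatives vertically. We have $R'=-\frac{\ln t}{2\pi^2}+O(1)$ and $\varepsilon'=O(t^{-4})$. Also $|y|\le K/2$, so that $\Gamma'/\Gamma=\ln K+O(1)$ at the relevant points. This gives $|V|\le(c\ka_0)^{\Im w/\pi}$.
\end{proof}

\begin{prop}\label{res}
Let $v_j=v+(2j+1)\pi i$ and $\zeta_j=\sqrt\gamma\,U(v_j)$ for $0\le j<J$. Then
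\begin{align*}
\ln F_2(s,\gamma)&=\int_{-X}^Xh'N\,dw+\sum_j\ln|1+\zeta_j^2|^2+O(\gamma e^{-ct}),\\
\mu(s,\gamma)&=\mu_\infty+\sum_j\ln\Big|\frac{1+i\zeta_j}{1-i\zeta_j}\Big|^2+O(\sqrt\gamma\,e^{-ct}).
\end{align*}
\end{prop}

\begin{proof}
By \eqref{trace}, $\cN(w)\le\|A\|_1\lambda(w)^{-1/2}\le ct^3(1+e^{-w/2})$. Also $|h'|\le\gamma\min(e^w,e^{v-w})$ and $g'\le\sqrt\gamma\min(e^{w/2},e^{v-w})$. So within the stated errors we may restrict the integrals in \eqref{sums} to $[-X,X]$. On this interval, \eqref{count} gives almost everywhere
\[
\cN=N+\frac1\pi\Im\ln(1+V),\qquad\mathbf 1_{\{\cN\text{ odd}\}}=\frac12-\frac2\pi\Re\arctan e^{-i\pi N}.
\]
Since $\frac12\int_{\mathbb R}g'=\mu_\infty$, it remains to integrate over $[-X,X]$ the functions
\[
h'\ln(1+V)\qquad\text{and}\qquad g'\arctan e^{-i\pi N}=\frac{\sqrt\gamma\,U}{1+e^{w-v}}\sum_{l\ge0}\frac{(-V)^l}{2l+1}.
\]
By Lemma \ref{Vb}, both are meromorphic inside $\mathcal R$. On the real axis they have at most logarithmic singularities.

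The other three sides of $\mathcal R$ contribute $O(\gamma e^{-ct})$ and $O(\sqrt\gamma e^{-ct})$, respectively. Indeed, $|h'|$ and $|g'|$ are exponentially small on the vertical sides. On the top side they are at most $\gamma$ and $\sqrt\gamma$, while $|V|\le e^{-X}$.

The poles of $h'$ at $(2j+1)\pi i$ are cancelled by zeros of $V$. So the only poles are the points $v_j$. There $V(v_j)=\zeta_j^2$, and the residues are $\ln(1+\zeta_j^2)$ and $-\arctan\zeta_j$. The residue theorem and $\Im\arctan\zeta=-\frac12\ln|\frac{1+i\zeta}{1-i\zeta}|$ now give the result.
\end{proof}

\section{Extraction of asymptotics via Proposition \ref{res}}\label{s4}

\subsection{Computation of the integral}
\begin{lem}\label{smooth}
We have $\int_{-X}^Xh'N\,dw=\ln Z+O(vt^{-3})$.
\end{lem}

\begin{proof}
Insert \eqref{N0} and $h'(w)=-\int_0^v\lambda'(w-y)\,dy$. The function $\lambda'$ is an even probability density with variance $\pi^2/3$ and exponential tails. Since $R''''=O(t^{-3})$, for $0\le y\le v$ we get
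\[
\int_{-X}^X\lambda'(w-y)R(w)\,dw=R(y)+\frac{\pi^2}{6t}R_0''\Big(\frac yt\Big)+O(t^{-3}).
\]
For the Gamma term, we extend the integral to $\mathbb R$ at an exponentially small cost. Let $\Phi(w)=\ln G(1+\frac{iw}{2\pi})$. Then $\Phi(w-i\pi)-\Phi(w+i\pi)=\ln\Gamma(\frac12+\frac{iw}{2\pi})$. Integrating $\Phi(w)/(4\sinh^2\frac{w-y}2)$ around the strip $|\Im w|\le\pi$, we obtain
\[
\int_{\mathbb R}\lambda'(w-y)\ln\Gamma\Big(\frac12+\frac{iw}{2\pi}\Big)dw=-2\pi i\,\Phi'(y).
\]
So, up to $O(vt^{-3})$, the integral in the lemma equals
\begin{equation}\label{Z2}
\ln|G(1+i\nu)|^2+\nu^2\ln t-t^2\int_0^\ka R_0-\int_0^\ka R_1-\frac{\pi^2}6\big(R_0'(\ka)-R_0'(0)\big).
\end{equation}
By \eqref{wr} and \eqref{qexp},
\begin{equation}\label{Rs}
\begin{gathered}
t^2\int_0^\ka R_0=\frac{mt^2}{12}+\frac{nv}2-\nu^2\Big(\ln\frac\nu t-\frac32\Big),\qquad\int_0^\ka R_1=\Lambda(m)-\frac1{12}\ln\frac{4\ka}\pi,\\
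R_0'(\ka)=\frac1{2\pi^2}\ln\frac{2\pi q}\ka,\qquad R_0'(0)=-\frac{\ln8}{2\pi^2}.
\end{gathered}
\end{equation}
With these values, \eqref{Z2} is exactly \eqref{Z}.
\end{proof}

\subsection{Computation of the residues}
\begin{lem}\label{osc}
If $\ka_0$ is small enough, then $\zeta_j=e^{-i\pi\tilde n}q^{j+\frac12}+O(2^{-j}\sqrt\ka/t)$ for $0\le j<J$.
\end{lem}

\begin{proof}
Since $\gamma|\Gamma(1-i\nu)|^2=2\pi\nu e^{-\pi\nu}$,
\[
\frac{\sqrt\gamma}{M(v_j)}=\sqrt{\frac\gamma{2\pi}}\,e^{v_j/4}\,\Gamma(j+1-i\nu)=\sqrt\nu\,e^{\frac{i\pi}4-i\Im\ln\Gamma(1+i\nu)}\prod_{l=1}^j(\nu+il).
\]
Next, $R(v_j)=R(v)+(2j+1)\pi iR'(v)+O((j+1)^2/t)$, where
\[
\pi R(v)=\pi n-\nu\ln\nu+\nu+O(t^{-1}),\qquad2\pi^2R'(v)=\ln\frac q\nu+O(t^{-2}).
\]
Proposition \ref{loc0} now gives
\[
\zeta_j=e^{-i\pi\tilde n}\sqrt q\;e^{O((j+1)^2/t)}\prod_{l=1}^j\Big(q+\frac{ilq}\nu\Big).
\]
Here $q\le c\ka$, $q/\nu\le c/t$ and $j+1\le\ka_0t$. So each factor of the product has modulus at most $c\ka_0$. For $j\ge1$, the product differs from $q^j$ by at most $cj^2t^{-1}(c\ka_0)^{j-1}$. The exponential differs from $1$ by at most $c(j+1)^2t^{-1}e^{c\ka_0(j+1)}$. For small $\ka_0$, these bounds give the claim.
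\end{proof}

We now fix $\ka_0$. Define
\begin{equation}\label{Theta}
\Theta_\pm(x)=\prod_{j\ge0}\big|1\pm ie^{-i\pi x}q^{j+\frac12}\big|^2=\frac{\theta(\frac x2\mp\frac14;\sqrt q)}{(q)_\infty}.
\end{equation}
The second equality is Jacobi's triple product, which also gives $\Theta_+(x)\Theta_-(x)=\theta(x;q)/(q^2)_\infty$.

\begin{theo}\label{small}
For $0<\ka\le\ka_0$, Theorem \ref{GUE} holds, and
\begin{equation}\label{Fpm}
\ln\F_\pm(s,\gamma)=\tfrac12\ln Z\pm\tfrac12\mu_\infty+\ln\Theta_\pm(\tilde n)+O\Big(\frac{\sqrt\ka}n\Big).
\end{equation}
\end{theo}

\begin{proof}
In this range $n\asymp t$. For \eqref{Fpm}, insert Proposition \ref{res} and Lemmas \ref{smooth} and \ref{osc} into $\ln\F_\pm=\frac12(\ln F_2\pm\mu)$. The formula for $\ln F_2$ involves only the squares $\zeta_j^2=e^{-2\pi i\tilde n}q^{2j+1}+O(4^{-j}\ka/t)$. Its error is therefore $O(\ka/t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
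By \eqref{qexp} and \eqref{Rs},
\[
R_0(\ka)=\frac2{3\pi}-\frac{\ln8}{2\pi^2}\ka+\frac{17}{32\pi^3}\ka^2+O(\ka^3),\qquad R_1(\ka)=-\frac{19}{96\pi}+O(\ka).
\]
Substitution into \eqref{Z2} gives the three explicit terms of \eqref{BB}, plus $\frac{\nu-34\nu^3}{24t}+O(\frac{v^2+v^4}{t^2})$. It remains to note that $\ln\big(\theta(\tilde n;q)/(q^2)_\infty\big)=2q\cos2\pi\tilde n+O(q^2)$ and $q=\frac\nu{8t}+O(\ka^2)$.
\end{proof}

\section{Extension of Theorem \ref{small}}\label{s5}

\subsection{Finite products}
\begin{prop}\label{pr}
For $\delta t\le v\le\infty$, we have $\F_\pm(s,\gamma)=\F_\pm(s,1)\,\cP_\pm(v)\big(1+O(t^{-1})\big)$.
\end{prop}

\begin{proof}
By Theorem \ref{eig} and monotonicity, $w_k\ge\delta t/3$ when $k+\frac12\le x_\delta$, and $w_k\le2\delta t/3$ otherwise. If $k+\frac12\le x_\delta$ and $\pm\sigma_k<0$, then
\[
\frac{1\pm\sqrt\gamma\sigma_k}{1\pm\sigma_k}=1+e^{w_k-v}\,\frac{1+|\sigma_k|^{-1}}{1+\sqrt\gamma}=\big(1+e^{\Omega(k+1/2)-v}\big)\big(1+O(t^{-2})\big).
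\]
There are $O(t)$ such $k$. For every other $k$, the quotient on the left is $1+O(e^{-\delta t/3}|\sigma_k|)$. By \eqref{trace}, the product of these quotients is $1+O(e^{-ct})$.
\end{proof}

Multiplying the two formulae proves the GUE part of Theorem \ref{prod}.

\subsection{Summation of the products}
\begin{prop}\label{ext}
Formula \eqref{Fpm} also holds for $\ka_0\le\ka<\ka_*$ and $n\ge1$.
\end{prop}

\begin{proof}
Take $\delta=\ka_0$ and fix one of the two signs. Below, ``const'' denotes quantities that depend on $t$ but not on $v$. By \eqref{om} and $\omega_0'=b'/a'$, for $\frac12\le x\le x_\delta$ we have
\begin{equation}\label{der}
\omega_0'\le-c,\qquad\omega_0'',\ \omega_1=O(x^{-1}),\qquad\omega_0''',\ \omega_1'=O(x^{-2}),\qquad\mathcal S=O(x^{-3}).
\end{equation}
Moreover, $\omega_0(n)=v$ and $x_\delta-n\ge ct$. The number $\Delta=-\omega_0'(n)$ satisfies $q=e^{-2\pi^2/\Delta}$ and $c\le\Delta=O(t/n)$.

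Let $x_\pm=1\pm\frac12$. All sums below run over $x\in x_\pm+2\mathbb Z$. Put $\tilde B_l(x)=B_l(\{\frac{x-x_\pm}2\})$, where $B_l$ is the Bernoulli polynomial and $\{\cdot\}$ is the fractional part. We split $\ln\cP_\pm=\Sigma_1+\Sigma_2$, where
\[
\Sigma_1=\sum_{0<x<n}\big(\Omega(x)-v\big),\qquad\Sigma_2=\sum_{0<x<n}\ln\big(1+e^{v-\Omega(x)}\big)+\sum_{n\le x\le x_\delta}\ln\big(1+e^{\Omega(x)-v}\big).
\]

\emph{The sum $\Sigma_2$.} By \eqref{der}, each exponent in $\Sigma_2$ is at most $-c|x-n|+O(1)$. For $|x-n|\le n/2$, it equals $-\Delta|x-n|+O((1+|x-n|^2)/n)$. The mean value theorem gives
\[
\Sigma_2=\sum_x\ln\big(1+e^{-\Delta|x-n|}\big)+O(n^{-1}),
\]
where the sum now runs over the whole lattice. The Fourier transform of $\ln(1+e^{-\Delta|x|})$ is $\Delta\xi^{-2}-\pi/(\xi\sinh\frac{\pi\xi}\Delta)$. So Poisson summation gives
\begin{equation}\label{poi}
\begin{split}
\sum_x\ln\big(1+e^{-\Delta|x-n|}\big)&=\frac{\pi^2}{12\Delta}+\sum_{l\ge1}\Big(\frac\Delta{\pi^2l^2}-\frac1{l\sinh(\pi^2l/\Delta)}\Big)\cos\pi l(x_\pm-n)\\
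&=-\frac{\ln q}{24}+\Delta\tilde B_2(n)+\ln\Theta_\pm(n).
\end{split}
\end{equation}
For fixed $\Delta$, this identity holds for every real $n$. It therefore also shows that $\frac d{dx}\ln\Theta_\pm(x)=O(\Delta)$. Since $\tilde n-n=O(1/t)$, we may replace $\Theta_\pm(n)$ by $\Theta_\pm(\tilde n)$ at a cost $O(\Delta/t)=O(1/n)$.

\emph{The sum $\Sigma_1$.} Let $n_0\ge n$ be the value of $n$ at $\ka=\ka_0$. The sum $\sum_{0<x<n}(\omega_0(x)-v)$ is a Lipschitz function of $v$. Its derivative is
\[
-\#\{x\in x_\pm+2\mathbb Z:\ 0<x<n\}=-\frac n2\pm\frac14+\tilde B_1(n).
\]
We integrate this in $v$. The term $-n/2$ is handled by \eqref{wr}. For the last term, two integrations by parts and \eqref{der} give
\[
\int_{n_0}^n\tilde B_1\,\omega_0'\,dx=\text{const}-\Delta\tilde B_2(n)+O(n^{-1}).
\]
Next, \eqref{der} and $\omega_1\,dx=-d\Lambda(m_x)$ give
\[
\sum_{0<x<n}(\omega_1+\mathcal S)(x)=\text{const}-\frac12\int_n^{n_0}\omega_1\,dx+O(n^{-1})=\text{const}-\frac12\Lambda(m)+O(n^{-1}).
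\]
Altogether,
\[
\Sigma_1=\text{const}-\frac{mt^2}{24}-\frac{nv}4\pm\frac v4-\frac12\Lambda(m)-\Delta\tilde B_2(n)+O(n^{-1}).
\]

The terms $\Delta\tilde B_2(n)$ cancel in $\Sigma_1+\Sigma_2$. In the present range, $\mathcal B(\nu)=2\zeta'(-1)+O(t^{-2})$ and $\mu_\infty=\frac v2+\ln2+O(e^{-v})$. Hence Proposition \ref{pr} yields
\[
\ln\F_\pm(s,\gamma)=\text{const}+\tfrac12\ln Z\pm\tfrac12\mu_\infty+\ln\Theta_\pm(\tilde n)+O(n^{-1}).
\]
At $\ka=\ka_0$, Theorem \ref{small} shows that the constant is $O(1/t)$.
\end{proof}

Adding the two formulae \eqref{Fpm} for $\ka\ge\ka_0$ completes the proof of Theorem \ref{GUE}.

\section{Proof of the GOE and GSE expansions (Theorems \ref{GOSE} and \ref{prod})}\label{s6}

By \eqref{dets}, $F_1$ and $F_4$ are combinations of $\F_+$ and $\F_-$ with nonnegative coefficients. Their logarithms therefore inherit the errors of $\ln\F_\pm$. Since $e^{2\mu_\infty}=\frac{1+\sqrt\gamma}{1-\sqrt\gamma}$, the GSE formula in Theorem \ref{GOSE} follows at once from \eqref{Fpm} and \eqref{Theta}.

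For the GOE, we apply \eqref{Fpm} at $\bar\gamma$. Then $e^{\mu_\infty}=\frac{1+\alpha}{1-\alpha}$, and so
\[
\ln F_1(s,\gamma)=\frac12\ln\big((1-\alpha^2)Z\big)+\ln\frac{\Theta_+(\tilde n)+\Theta_-(\tilde n)}2+O\Big(\frac{\sqrt\ka}n\Big).
\]
Here $1-\alpha^2=2/(1+e^v)$. The odd terms of the two theta series cancel, which leaves $\frac12(\Theta_++\Theta_-)(\tilde n)=\theta(\tilde n+\frac12;q^2)/(q)_\infty$. This proves Theorem \ref{GOSE}.

Finally, let $\delta t\le v\le\infty$. On the interval $[\delta t/2,\delta t]$ we have $g'\ge c$. By Theorem \ref{eig}, the gaps between consecutive $w_k$ in this interval are bounded above and below. So \eqref{sums} gives $\mu\ge ct$, and therefore
\[
F_4(s,\gamma)=\tfrac12\F_+(s,\gamma)\big(1+O(e^{-ct})\big).
\]
This includes the case $\gamma=1$. In addition, $\F_-(s,1)=F_1(s)$ and $1-\alpha=e^{-v}(1+O(e^{-v}))$. Inserting Proposition \ref{pr} into \eqref{dets} now gives the GSE and GOE formulae of Theorem \ref{prod}.\qed

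\end{document}
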